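# Causality and the Quasinormal Gap Bound Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartman, Hartnoll and Mahajan proposed the bound $D\lesssim v^2\tau$ on the diffusivity. Here $v$ is the light cone velocity and $\tau$ the lifetime of the longest-lived non-hydrodynamic quasinormal mode with wave number $|k|<1/(v\tau)$. We prove this bound for every causal response function, with no assumption on the underlying dynamics. For a diffusive mode it reads $D\le\frac12(1+\frac2\pi)^2v^2\tau$. If the gap persists for all real $k$, then $D\le\frac12v^2\tau$, with equality only for the Maxwell–Cattaneo dispersion relation. For any number of hydrodynamic modes we bound the attenuation from above, and the radius of convergence of the hydrodynamic spectral polynomial from below, in terms of $v$ and $\tau$. Shrinking the window of wave numbers costs a logarithm, and this loss does occur. Lattice systems with a Lieb–Robinson cone are included in the main bounds.

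*Keywords: causality, diffusion, quasinormal modes, hydrodynamic dispersion relations, meromorphic continuation, Schwarz function*

## 1. Introduction

This article deals with the retarded response $F(k,s)$ of a homogeneous medium, where $k$ is the wave number and $s=-i\omega$. Only two properties are assumed:

- (i) $F$ is holomorphic for $\operatorname{Re}s>v|\operatorname{Im}k|$.
- (ii) For real $|k|<\kappa$, the function $F(k,\cdot)$ continues meromorphically to $\operatorname{Re}s>-\Gamma$, with at most $m$ poles. These are the hydrodynamic modes.

Property (i) follows from stability and from the absence of signals faster than $v$. Property (ii) says that, in a window of wave numbers, all other modes have lifetime at most $\tau=1/\Gamma$.

Comparing diffusive spreading with the light cone, Hartman, Hartnoll, Mahajan 2017 [HHM17] argued that
$$D\lesssim v^2\tau .\tag{1.1}$$
They specify $\tau$ through the non-hydrodynamic quasinormal modes in the window $\kappa\sim1/(v\tau)$, and add that in practice it suffices to look at $k=0$. Their argument is heuristic and leaves the constant open. The obstacle to a proof is that the positions of the poles do not control the residues, and hence do not control the time at which diffusion sets in.

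Several rigorous results have come close. Han, Hartnoll 2018 [HH18] treat dissipative lattice systems; their bound involves prefactors of decay estimates. Heller, Serantes, Spaliński, Withers 2023 [HSSW23] derive from (i) that $D\le16v/(3\pi R)$, where $R$ is the radius of convergence of the dispersion relation (cf. [W18], [GKST19]). They observe that Eq. (1.1) would follow if $1/R$ could be identified with $v\tau$. Gavassino 2024, 2026 [G24], [G26] bounds $R$ and $D$ by the gap at $k=0$ for kinetic theories with a self-adjoint relaxation operator. Serantes 2026 [S26] treats all models with finitely many fields, in terms of a pseudospectral gap or of a sum over all modes, and lists a general relation between $R$ and independently accessible scales as an open question. Closest in spirit is Brants 2026 [B26], who studies causal completions of a given dispersion relation and finds for pure diffusion a maximal gap $v^2/(4D)$ at real $k$.

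On the other hand, Gavassino, Zhou, Noronha 2026 [GZN26] construct causal models with $N$ non-hydrodynamic modes and $D=Nv^2\tau$, where $\tau$ is read off at $k=0$. So that version of Eq. (1.1) is false.

We show that Eq. (1.1) is true with the window of [HHM17]. For a diffusive mode, (i) and (ii) imply
$$D\le\frac1{2\Gamma}\Big(v+\frac{2\Gamma}{\pi\kappa}\Big)^2,\tag{1.2}$$
see (10), (12). For $\kappa=\infty$ this is sharp. For arbitrary $m$, and so in particular for sound, (13) and (14) bound the attenuation. They also supply the missing relation $R\gtrsim1/(v\tau)$. For narrow windows the optimal constant in Eq. (1.1) is of the order $\log(1/v\tau\kappa)$, see (16), (17), which accounts for the failure at $\kappa=0$. No generator, positivity, or bound on residues is used, and there may be infinitely many non-hydrodynamic poles or branch cuts.

Sec. 2 fixes the notions and sec. 3 collects the tools. In sec. 4 the gap is carried from real to complex wave numbers. In sec. 5 it is shown that, in light cone coordinates, the polar curve of $F$ is the graph of the Schwarz function of the real dispersion curve. Then Eq. (1.2) becomes a curvature bound. Sec. 6 treats several modes and sec. 7 narrow windows. The scope of the results is discussed in (18).

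## 2. Causal Responses with a Gap

Throughout, $y:=\operatorname{Im}k$, $v>0$, $\xi\ge0$, and $B_r:=\{k\in\mathbb C:|k|<r\}$. The length $\xi$ allows for exponential tails outside the cone. A strict cone means $\xi=0$, $1/\xi=\infty$.

### 2.1. Causal responses

**(1) Definition.** A **causal response** is a holomorphic function $F$ on
$$\mathcal T:=\{(k,s)\in\mathbb C^2:\ \xi|y|<1,\ \operatorname{Re}s>v|y|\}.$$
It is **symmetric** if $F(-k,s)=F(k,s)$ and $F(\bar k,\bar s)=\overline{F(k,s)}$.

**(2) Example.** Let $e\in\mathbb R^d$ be a unit vector and $F(k,s)=\int e^{-st-ik\,e\cdot x}G(t,x)\,dt\,dx$.

(a) If $G$ is a tempered distribution supported in $|x|\le vt$, then $F$ is a causal response with $\xi=0$. This covers retarded correlators of relativistic quantum fields, see [HSSW23].

(b) On a lattice, replace the $x$-integral by a sum. Let $G$ vanish for $t<0$ and obey a Lieb–Robinson bound $|G|\le C\min\{1,e^{(vt-|x|)/\xi}\}$. Then $|G|\le Ce^{\mu(vt-|x|)}$ for $0\le\mu\le1/\xi$. The choice $|y|<\mu<\min\{1/\xi,\operatorname{Re}s/v\}$ shows that $F$ is a causal response.

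In both cases $F$ is symmetric if $G$ is real and even in $x$.

(c) The matrix elements of $(s+ikV+H)^{-1}$ are causal responses with $\xi=0$ if $H$ is maximal accretive, $V=V^*$ and $\|V\|\le v$. This is the setting of linear kinetic theory, normal or not.

### 2.2. The gap

**(3) Definition.** Let $0<\Gamma<\infty$, $0<\kappa\le\infty$, $m\ge1$, and call $E:=(-\kappa,\kappa)$ the **window**. A causal response has the **gap** $(\Gamma,\kappa)$ with $m$ **hydrodynamic modes** if

- (G1) for every $k\in E$, $F(k,\cdot)$ continues meromorphically to $\operatorname{Re}s>-\Gamma$ with at most $m$ poles, counted with their orders;
- (G2) along some sequence $k_n\to0$ in $E$ there are $m$ such poles, all tending to $0$.

No uniformity in $k$ is required. If $(\Gamma,\kappa)$ is a gap, so is every smaller pair. The results are expressed by the velocity
$$v_*:=v+\Gamma q,\qquad q:=\xi\coth\frac{\pi\xi\kappa}2 .\tag{2.1}$$
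Here $q=2/(\pi\kappa)$ if $\xi=0$, and $q=\xi$ if $\kappa=\infty$.

## 3. Mathematical Preliminaries

Subharmonic functions are allowed to be identically $-\infty$. We use the **extended maximum principle**: a subharmonic function which is bounded above on a domain with non-polar boundary, and has upper limit $\le0$ at all but finitely many boundary points ($\infty$ counting as one), is $\le0$. See [R95, sec. 3.6].

### 3.1. Divisors

A **divisor** $Y$ in an open subset of $\mathbb C^2$ is locally the zero set, with multiplicities, of a holomorphic function $g\not\equiv0$. Our divisors contain no piece of a line $\{z\}\times\mathbb C$. The **fibre** $Y_z$ consists of the zeros of $g(z,\cdot)$, always counted with their orders.

Fibres are **continuous** in the following sense. If $w_0$ is an $n$-fold point of $Y_{z_0}$, then for $z$ near $z_0$ exactly $n$ points of $Y_z$ lie near $w_0$. By the Weierstrass preparation theorem they are the roots of a monic polynomial with coefficients holomorphic in $z$.

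A meromorphic function is locally a quotient $f/g$ with $f,g$ coprime, and $g$ defines its **polar divisor**. The common zeros of $f$ and $g$ are isolated. Hence the poles of the restriction to $\{z\}\times\mathbb C$ belong to the fibre over $z$, and for all but countably many $z$ they exhaust it.

The next result goes back to Levi, Rothstein and Shiffman ([Si74], [Sh89]). We use it as given in [JP03, Theorem 4.1 and step (4) of its proof], noting that real intervals are locally regular.

**(4) Theorem.** *Let $V\subset\mathbb C$ be open and $F$ holomorphic near $V\times\{c\}$. Let $\ell(z)$ be the supremum of all $r$ such that $F$ continues meromorphically to $N\times\{|s-c|<r\}$ for some neighborhood $N$ of $z$.*

*(a) $F$ continues meromorphically to $\{(z,s):|s-c|<\ell(z)\}$, and $-\log\ell$ is subharmonic.*

*(b) Let $J\subset V$ be an open real interval. If $F(z,\cdot)$ continues meromorphically to $|s-c|<r$ for every $z\in J$, then $\ell\ge r$ on $J$.*

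The following lemma is a variant of Vesentini's theorem on the spectral radius [R95, sec. 6.4].

**(5) Lemma.** *Let $\log\rho$ be subharmonic on $V$. Let $Y$ be a divisor in $\{(z,w):z\in V,\ |w|>\rho(z)\}$ with locally uniformly bounded fibres. Let $\rho_1(z)\ge\rho_2(z)\ge\dots$ be the moduli of the points of $Y_z$, continued by the value $\rho(z)$ if $Y_z$ is finite. Then $\sum_{j\le p}\log\rho_j$ is subharmonic for every $p$.*

*Proof.* Fix $z_0$, and let $r>\rho(z_0)$ be different from all $\rho_j(z_0)$. For $z$ near $z_0$ one has $\rho(z)<r$, and the points of $Y_z$ with $|w|>r$ are the roots of a monic polynomial $Q_z$ with holomorphic coefficients. So $\max\{\rho_j,r\}$ is continuous at $z_0$. Letting $r\downarrow\rho(z_0)$ shows that $\rho_j$ is upper semicontinuous.

Put $n:=\min\{p,\#Y_{z_0}\}$ and choose $r$ with $\deg Q_z\ge n$. Near $z_0$, the product $\rho_1\cdots\rho_n$ is the spectral radius of the $n$-th exterior power of the companion matrix of $Q_z$, so its logarithm is subharmonic. Adding $(p-n)\log\rho$ gives a subharmonic minorant of $\sum_{j\le p}\log\rho_j$ which coincides with it at $z_0$. The submean inequality at $z_0$ follows. ∎

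**(6) Corollary.** *Let $V$ be a domain and $Y$ a divisor in $V\times\mathbb C$ which is contained in $V\times\{\operatorname{Im}\zeta>0\}$. Let $V'\subset V$ be open and non-empty.*

*(a) If $Y_z$ is empty for $z\in V'$, then $Y$ is empty.*

*(b) If $Y_z$ has exactly one point for $z\in V'$, then $Y$ is the graph of a holomorphic function on $V$.*

*Proof.* In the coordinate $w=1/(\zeta+i)$, $Y$ is a divisor in $V\times\{w\ne0\}$ on which $|w|<1$ and $\operatorname{Im}w<0$. Apply (5) with $\rho=0$. If $\#Y_z<p$ on $V'$, then $\sum_{j\le p}\log\rho_j=-\infty$ on $V'$ and hence on $V$. So $\#Y_z<p$ on $V$. The case $p=1$ is (a).

In (b), the case $p=2$ shows that $Y$ is the graph of a holomorphic function $w$ on an open subset of $V$. Since $Y$ is closed, $w\to0$ at the boundary of this subset in $V$. By Radó's theorem the extension of $w$ by $0$ is holomorphic on $V$. As $\operatorname{Im}w\le0$, the maximum principle gives $\operatorname{Im}w<0$ everywhere. So the subset is all of $V$. ∎

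### 3.2. Beurling's estimate

We need Beurling's projection theorem in the following form, see [A73, ch. 3] or [R95, sec. 4.5].

**(7) Theorem.** *Let $g\ge0$ be continuous and superharmonic on $B_r$. If $\max_{|k|=t}g\ge M$ for all $t\in(\rho,r)$, then*
$$g(0)\ge\frac{2M}\pi\arcsin\frac{r-\rho}{r+\rho}.$$

## 4. The Gap at Complex Wave Numbers

From now on $F$ is a causal response with gap $(\Gamma,\kappa)$ and $m$ hydrodynamic modes.

### 4.1. Harmonic measure of the window

Let $\mathcal D$ be the strip $\xi|y|<1$ with $\mathbb R\setminus E$ removed, and let $\mathcal D^+$ be its part with $y>0$. Define on $\mathcal D$
$$\theta(k):=\frac1\pi\log\frac{\sinh\big(\pi\xi(\kappa+k)/2\big)}{\sinh\big(\pi\xi(\kappa-k)/2\big)} .$$
The limiting cases are $\theta=\frac1\pi\log\frac{\kappa+k}{\kappa-k}$ for $\xi=0$, and $\theta=\xi k$ for $\kappa=\infty$. The quotient is a real Möbius function of $e^{\pi\xi k}$. Hence $\theta$ maps $\mathcal D^+$ conformally onto $0<\operatorname{Im}\theta<1$, and $E$ increasingly onto $\mathbb R$. The only exception is $\xi=0$, $\kappa=\infty$, where $\theta\equiv0$.

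In all cases $\theta$ is odd, real on $E$, and $\theta'(0)=q$. Put
$$h:=1-|\operatorname{Im}\theta|,\qquad K(k):=vk+\Gamma\theta(k).\tag{4.1}$$
Then $h$ is the harmonic measure of $E$ in $\mathcal D^+$, the function $K$ maps $E$ increasingly onto $\mathbb R$, and $K'(0)=v_*$. Let
$$\Omega:=\{(k,s):k\in\mathcal D,\ \operatorname{Re}s>v|y|-\Gamma h(k)\}=\{(k,s):k\in\mathcal D,\ \operatorname{Re}s+\Gamma>|\operatorname{Im}K(k)|\}.$$

### 4.2. Continuation and counting of poles

Since nothing is assumed about large $|\operatorname{Im}s|$, we approximate half-planes by large discs.

For $c>0$ apply (4) on $V_c:=\{\xi|y|<1,\ v|y|<c\}$. Let $\ell_1(k)\le\ell_2(k)\le\dots$ be the distances from $c$ of the points in the fibre of the polar divisor, continued by the value $\ell(k)$ if the fibre is finite. Put
$$u_p(k):=\sum_{j\le p}c\log\frac c{\ell_j(k)},\qquad \Gamma_c:=c\log\Big(1+\frac\Gamma c\Big).$$

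**(8) Lemma.** *The function $u_p$ is subharmonic on $V_c$, and for $p\ge m$*
$$u_p\le pc\log\frac c{c-v|y|}\ \text{ on }V_c,\qquad u_p\le-(p-m)\Gamma_c\ \text{ on }E.$$

*Proof.* Subharmonicity is (5) with $w=1/(s-c)$ and $\rho=1/\ell$. Holomorphy on $\mathcal T$ gives $\ell_j\ge c-v|y|$, which is the first bound.

By (G1) and (4)(b), $\ell\ge c+\Gamma$ on $E$. Suppose a fibre over $E$ had more than $m$ points in $|s-c|<c+\Gamma$. By continuity the same would hold for all nearby fibres. All but countably many of these consist of poles of $F(k,\cdot)$, contradicting (G1). So on $E$ one has $\ell_j\ge c$ for all $j$, and $\ell_j\ge c+\Gamma$ for $j>m$. ∎

**(9) Theorem.** *$F$ continues meromorphically to $\Omega$. Let $X$ be its polar divisor there. For $s\in X_k$ define the **height** $\eta:=\operatorname{Re}s-v|y|+\Gamma h(k)$. Then $0<\eta\le\Gamma h(k)$, and*
$$\sum_{s\in X_k}\eta\ \le\ m\,\Gamma h(k)\qquad(k\in\mathcal D).\tag{4.2}$$
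*For $k\in E$ the fibre $X_k$ has at most $m$ points, and $X_0$ is the $m$-fold point $0$.*

*Proof.* (a) Fix $0<Y<1/\xi$ and $c>vY$. Let $h_Y$ be $h$ with $\xi$ replaced by $1/Y$, and put $v_c:=\frac cY\log\frac c{c-vY}$. On the strip $0<y<Y$ the function $u_p-pv_cy+(p-m)\Gamma_ch_Y$ is subharmonic and bounded above. By (8), its upper limit is $\le0$ at every finite boundary point other than $\pm\kappa$. The lower strip is treated alike. Hence, for $p\ge m$, $k\in\mathcal D$ and $|y|<Y$,
$$u_p\le pv_c|y|-(p-m)\Gamma_ch_Y.\tag{4.3}$$
Note that $v_c\to v$ and $\Gamma_c\to\Gamma$ as $c\to\infty$, and that $h_Y\uparrow h$ as $Y\uparrow1/\xi$.

(b) One has $u_p\ge pc\log(c/\ell)$. Divide Eq. (4.3) by $p$ and let $p\to\infty$. With $e^x\ge1+x$ this gives
$$\ell\ge c+\Gamma_ch_Y-v_c|y|.$$
So for $\delta>0$ and large $c$, $F$ is meromorphic on the set where $k\in\mathcal D$, $|y|<Y$ and $|s-c|<c+\Gamma h_Y-v|y|-\delta$. As $c\to\infty$, these discs increase to the half-planes $\operatorname{Re}s>v|y|-\Gamma h_Y+\delta$. The resulting domains increase to $\Omega$ as $\delta\downarrow0$ and $Y\uparrow1/\xi$.

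(c) The bounds $0<\eta\le\Gamma h$ say that $X\subset\Omega\setminus\mathcal T$. They imply Eq. (4.2) if $\#X_k\le m$. Now let $s_1,\dots,s_p$ be points of $X_k$, with $p>m$. For $Y$ close to $1/\xi$ and large $c$,
$$\sum_jc\log\frac c{|c-s_j|}\le u_p(k).$$
Use Eq. (4.3) and let $c\to\infty$, then $Y\uparrow1/\xi$. This yields $\sum_j\operatorname{Re}s_j\le pv|y|-(p-m)\Gamma h$, which proves Eq. (4.2).

The count over $E$ was obtained in the proof of (8). The statement on $X_0$ then follows from (G2) and continuity. ∎

## 5. The Bound on Diffusion

**(10) Theorem.** *Let $F$ be symmetric and $m=1$. For $k\in E$ with $|K(k)|<\Gamma$, the fibre $X_k$ is one real point $\lambda(k)$, which is analytic and even in $k$, and*
$$\lambda(k)\ge-\Gamma+\sqrt{\Gamma^2-K(k)^2}.\tag{5.1}$$
*Hence the diffusivity, defined by $\lambda(k)=-Dk^2+O(k^4)$, satisfies*
$$0\le D\le\frac{v_*^2}{2\Gamma}.\tag{5.2}$$
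*The upper bound is attained if and only if Eq. (5.1) is an identity.*

*Proof.* (a) *The real dispersion curve.* The symmetries of $F$ persist on $\Omega$. So for $k\in E$ the fibre $X_k$ is either empty or one simple point $\lambda(k)\in(-\Gamma,0]$. The second case occurs on an open set containing $0$, where $\lambda$ is analytic and even.

For $x=K(k)$ put $f(x):=\Gamma+\lambda(k)$, and put $f(x):=0$ if $X_k$ is empty. Since $X$ is closed in $\Omega$, $f$ is continuous on $\mathbb R$. It is even, and $0\le f\le f(0)=\Gamma$. Let $I$ be the component of $\{f>0\}$ containing $0$, and set
$$C:=\{f(x)+ix:f(x)>0\},\qquad U:=\{\alpha+ix:x\in I,\ 0<\alpha<f(x)\}.$$
Then $U$ is a domain disjoint from $C$. Let $C_I$ be the part of $C$ with $x\in I$.

(b) *Light cone coordinates.* Put
$$a:=s+\Gamma+iK(k),\qquad b:=s+\Gamma-iK(k).$$
Both have positive real part on $\Omega$. For $k\in\mathcal D^+\cup E$, the condition $(k,s)\in\Omega$ is just $\operatorname{Re}a>0$. The points of $X$ over $E$ satisfy $a\in C$ and $b=\bar a$.

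Near such a point, $X$ is the graph $s=\lambda(k)$ with multiplicity one, and $da/dx=f'(x)+i\ne0$. So $a$ is a local coordinate on $X$. Since conformal maps preserve orientation, the side $y>0$ corresponds to the left of $C$.

Let $\zeta:=\theta(k)$, or $\zeta:=k$ if $\theta\equiv0$. For an open set $V\subset\{\operatorname{Re}a>0\}$, let $X^+(V)$ be the part of $X$ with $y>0$ and $a\in V$, written in the coordinates $(a,\zeta)$. On it, $\operatorname{Re}a$ is the height, so
$$\operatorname{Re}a\le\Gamma(1-\operatorname{Im}\theta)\le\Gamma.\tag{5.3}$$
In particular $X^+(V)$ has no limit point in $V\times\mathbb C$ with $\operatorname{Im}\theta=1$. Thus the only limit points missing from $X^+(V)$ are points of $X$ over $E$. Consequently $X^+(U)$ is a divisor in $U\times\mathbb C$, contained in $\operatorname{Im}\zeta>0$.

(c) *There is exactly one sheet over $U$.* Let $V$ be a small disc around $a=\Gamma$. Let $Z$ be the piece of $X$ through $(k,s)=(0,0)$ which $a$ maps bijectively onto $V$. It is open and closed in $X\cap\{a\in V\}$.

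A point of $X$ over $E$ with $a\in V$ has $K(k)=\operatorname{Im}a$ small, so it lies in $Z$. Hence $X^+(V)\setminus Z$ is a divisor in $V\times\mathbb C$. By Eq. (5.3) it is empty over $\operatorname{Re}a>\Gamma$, so by (6)(a) it is empty.

Therefore the fibre of $X^+(U)$ has exactly one point for $a\in U$ near $\Gamma$. By (6)(b), $X^+(U)$ is a graph over $U$. On it $b$ becomes a holomorphic function $b(a)$ with $\operatorname{Re}b>0$.

By uniqueness, the local pieces found in (b) continue this graph across $C_I$. So $b$ extends holomorphically across $C_I$, with $b(a)=\bar a$ on $C_I$. Finally, the symmetry $(k,s)\mapsto(-\bar k,\bar s)$ preserves $X^+(U)$ and conjugates both $a$ and $b$. Hence $b(a)>0$ for $a\in(0,\Gamma)$.

(d) *The inequality.* The function $\varphi:=\arg a+\arg b(a)$ is harmonic and bounded on $U^+:=U\cap\{\operatorname{Im}a>0\}$. It vanishes on $C_I$ and on $(0,\Gamma]$. At the boundary points $ix$ with $x>0$ its lower limit is $\ge\frac\pi2-\frac\pi2=0$. The extended maximum principle gives $\varphi\ge0$ on $U^+$.

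Traverse the upper half of $C_I$ upwards. Then $U^+$ lies on the left, so the derivative of $\varphi=\operatorname{Im}\log(ab)$ along the left normal is $\ge0$. By the Cauchy–Riemann equations, this derivative equals the tangential derivative of $\log|ab|=\log|a|^2$.

Thus $f(x)^2+x^2$ is non-decreasing for $x>0$ in $I$, and so it is $\ge\Gamma^2$ on $I$. Since $f$ vanishes at finite endpoints of $I$, it follows that $I\supset(-\Gamma,\Gamma)$. This proves Eq. (5.1). Together with $\lambda\le0$ and $K'(0)=v_*$ it gives Eq. (5.2).

(e) *Equality.* Suppose $D=v_*^2/(2\Gamma)$. Then
$$\psi(k):=\log\frac{(\Gamma+\lambda(k))^2+K(k)^2}{\Gamma^2}=O(k^4).$$
Along any ray in the open first quadrant, $a=\Gamma+iv_*k+O(k^2)$ lies in $U^+$ for small $k$. So $\operatorname{Im}\psi=\varphi\ge0$ there. But the imaginary part of a leading term $\beta k^n$ with $\beta\ne0$ and $n\ge4$ is negative on some such ray. Hence $\psi\equiv0$, and Eq. (5.1) is an identity by analyticity. The converse is clear. ∎

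In the language of free boundaries, $b$ is the Schwarz function of $C_I$. Step (d) is a symmetric instance of the inner ball condition of Gustafsson, Sakai 2003 [GS03].

**(11) Example.** The Maxwell–Cattaneo response
$$F(k,s)=\frac{s+2\Gamma}{s^2+2\Gamma s+v^2k^2}$$
is symmetric and causal with $\xi=0$. Indeed, the denominator is $(s+\Gamma+ivk)(s+\Gamma-ivk)-\Gamma^2$, and both factors have real part $>\Gamma$ on $\mathcal T$. The poles are $-\Gamma\pm\sqrt{\Gamma^2-v^2k^2}$. So $F$ has the gap $(\Gamma,\infty)$ with $m=1$, and $D=v^2/(2\Gamma)$.

Specializing Eq. (2.1), one obtains the bound of [HHM17].

**(12) Corollary.** *Let $F$ be symmetric, $m=1$, $\xi=0$, and $\tau=1/\Gamma$.*

*(a) If $\kappa=1/(v\tau)$, then $D\le\frac12(1+\frac2\pi)^2v^2\tau<1.34\,v^2\tau$.*

*(b) If $\kappa=\infty$, then $D\le\frac12v^2\tau$. Equality holds exactly for the Maxwell–Cattaneo dispersion relation.*

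For a Lieb–Robinson cone and $\kappa=1/(v\tau)$, the inequality $\coth x\le1+1/x$ gives $D\le\frac\tau2\big((1+\frac2\pi)v+\xi/\tau\big)^2$. This is Eq. (1.1) whenever $\xi\lesssim v\tau$, i.e. whenever the cone is effective at time $\tau$, as assumed in [HHM17].

## 6. Convergence of Hydrodynamics

Now $m$ is arbitrary and no symmetry is assumed. Hydrodynamic modes may collide with each other at small $k$. The object to be controlled is therefore the polynomial having them as roots.

**(13) Theorem.** *Let*
$$R:=\frac{\Gamma}{12\,m\,v_*}.$$
*There is a monic polynomial $P(k,s)$ of degree $m$ in $s$, with coefficients holomorphic on $B_R$, whose roots $\lambda_1(k),\dots,\lambda_m(k)$ belong to $X_k$ and, for real $k$, exhaust it. In particular, a single hydrodynamic dispersion relation has radius of convergence at least $\Gamma/(12v_*)$.*

*Proof.* (a) Put $r:=\Gamma/(5mv_*)$ and $\gamma:=5mvr=\Gamma v/v_*$. We claim that $B_r\subset\mathcal D$ and $\Gamma h\ge\gamma$ on $B_r$. This is clear if $\theta\equiv0$.

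Otherwise $\mathcal D$ contains the disc of radius $r_0:=\min\{\kappa,1/\xi\}\ge2/(\pi q)$, and $qr<1/5$, so $r<r_0$. The harmonic Schwarz lemma gives $|\operatorname{Im}\theta(k)|\le\frac4\pi|k|/r_0\le2q|k|$. Hence on $B_r$ one has $h\ge1-2qr\ge1-\Gamma q/v_*=v/v_*$.

(b) Let $W$ be the set of $k\in B_r$ for which $X_k$ contains $m$ points $\lambda_1,\dots,\lambda_m$ with
$$\sigma:=\sum_j(v|y|-\operatorname{Re}\lambda_j)<\gamma/2.$$
Each summand is $\ge0$, so each $\lambda_j$ has height $>\Gamma h/2$. Their total height is $m\Gamma h-\sigma$. By Eq. (4.2), the remaining points of $X_k$ have total height $\le\sigma<\Gamma h/2$.

So the $\lambda_j$ are uniquely determined, with their multiplicities, as the points of height $>\Gamma h/2$. By continuity, $W$ is open and $P:=\prod_j(s-\lambda_j)$ has holomorphic coefficients on $W$. Moreover $0\in W$. Let $\rho\le r$ be the largest radius with $B_\rho\subset W$. In view of (9) it remains to show $\rho\ge R$, and we may assume $\rho<r$.

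(c) Let $H$ be holomorphic on $B_r$ with real part the Poisson integral of $mv|y|$. Then $\operatorname{Re}H\ge mv|y|$ and $\operatorname{Re}H(0)=2mvr/\pi$. For $\varepsilon>0$ put
$$\Phi:=H-\sum_j\lambda_j+\varepsilon\sum_j\log(1+vr-\lambda_j),$$
with the principal logarithm. As $\operatorname{Re}\lambda_j\le vr$, the function $\Phi$ is single-valued and holomorphic on $W$, and $\operatorname{Re}\Phi\ge\sigma\ge0$. Define $g:=\min\{\operatorname{Re}\Phi,\gamma/2\}$ on $W$, and $g:=\gamma/2$ on $B_r\setminus W$.

The function $g$ is continuous. Indeed, let $k_n\to k\in B_r$ with $g(k_n)\le\gamma/2-\delta$ for some $\delta>0$. The logarithmic term keeps the $\lambda_j(k_n)$ bounded, and their heights stay above $\gamma/2$. So along a subsequence they converge to $m$ points of $X_k$ with $\sigma\le\gamma/2-\delta$. Hence $k\in W$, where continuity is clear.

Being harmonic wherever it is less than $\gamma/2$, the function $g$ is superharmonic.

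(d) Every circle $|k|=t$ with $\rho<t<r$ contains a point where $g=\gamma/2$. Suppose not. Then $g=\operatorname{Re}\Phi$ on an annulus around this circle, and the Laurent expansion of $\Phi$ shows that the circular mean of $g$ is constant there.

The circular mean is non-increasing and concave in the logarithm of the radius. So it is constant on $(0,t]$, and $g$ is harmonic on $B_t$. Then $g<\gamma/2$ on $B_t$ by the maximum principle. This gives $B_t\subset W$, contradicting $t>\rho$.

(e) Now (7) yields
$$\frac\gamma\pi\arcsin\frac{r-\rho}{r+\rho}\le g(0)\le\frac{2mvr}\pi+\varepsilon m\log(1+vr).$$
Let $\varepsilon\to0$. Then $(r-\rho)/(r+\rho)\le2/5$, i.e. $\rho\ge3r/7>R$. ∎

**(14) Corollary.** *The Taylor coefficients of $\Lambda:=\sum_j\lambda_j=\sum_{n\ge1}\beta_nk^n$ satisfy $|\beta_n|\le2mvR^{1-n}$. In particular, the total attenuation of the hydrodynamic modes obeys*
$$\lim_{k\to0,\ k\in\mathbb R}\ \frac1{k^2}\sum_j|\operatorname{Re}\lambda_j(k)|\ \le\ \frac{24\,m^2\,v\,v_*}{\Gamma}.$$

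*Proof.* As in [HSSW23] one uses a bound on the real part. Since $\Lambda(0)=0$ and $\operatorname{Re}\Lambda\le mvR$ on $B_R$, Carathéodory's inequality gives the first claim. For real $k$ all $\operatorname{Re}\lambda_j$ are $\le0$. Hence $\operatorname{Re}\beta_1=0$, and the limit equals $-\operatorname{Re}\beta_2$. ∎

For $\xi=0$ and $\kappa=1/(v\tau)$ this is Eq. (1.1) for sound, drifting and coupled diffusive modes. For $m=1$ it bounds every coefficient of the dispersion relation in terms of $v$ and $\tau$.

## 7. Narrow Windows

Let $\xi=0$. As $\kappa\to0$, the velocity $v_*$ grows like $1/\kappa$. The true loss is much smaller. Put
$$L:=1+\log^+\frac{\Gamma}{v\kappa}.$$

**(15) Proposition.** *Let $r:=\Gamma/\big(3(m+1)Lv\big)$. Then $F$ also has the gap $(vr,\,r/2)$ with $m$ hydrodynamic modes.*

*Proof.* This is trivial if $r\le2\kappa$, so let $r>2\kappa$. Condition (G2) is inherited. For (G1) consider the Green function
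$$g(k):=\operatorname{arcosh}\frac{|k-\kappa|+|k+\kappa|}{2\kappa}.$$
It is continuous, vanishes on $[-\kappa,\kappa]$, is harmonic elsewhere, and is $\ge g(r)$ on $|k|=r$. Let $c>vr$ and $M_c:=(m+1)c\log\frac c{c-vr}$. By (8) and the extended maximum principle,
$$u_{m+1}\le M_c-\Gamma_c\Big(1-\frac g{g(r)}\Big)$$
on $B_r\setminus\{\pm\kappa\}$. By the submean inequality this holds at $\pm\kappa$ too.

One has $g(r)\le\log(2r/\kappa)\le L$. Since $\operatorname{arcosh}x-\log x$ is increasing, $g(k)\le g(r/2)\le g(r)-\log2$ for real $|k|<r/2$. For such $k$,
$$u_{m+1}(k)\le M_c-\frac{\Gamma_c\log2}L\ \xrightarrow[c\to\infty]{}\ \Big(\frac13-\log2\Big)\frac\Gamma L<-\frac\Gamma{3L}=-(m+1)vr.$$
As $u_{m+1}\ge(m+1)c\log(c/\ell_{m+1})$, it follows that $\ell_{m+1}(k)\ge c+vr$ for large $c$. So $F(k,\cdot)$ is meromorphic with at most $m$ poles in $|s-c|<c+vr$. These discs increase to the half-plane $\operatorname{Re}s>-vr$. ∎

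For the new gap, $v_*=(1+\frac4\pi)v$. So (10) and (13) give

**(16) Corollary.** *The coefficients of the hydrodynamic polynomial $P$ are holomorphic for $|k|<\Gamma/\big(82\,m(m+1)Lv\big)$. If $F$ is symmetric and $m=1$, then $D\le16\,L\,v^2/\Gamma$.*

The logarithm cannot be removed.

**(17) Example.** *Let $v=1$ and*
$$F(k,s):=\Big(s+\tfrac14e^{-s}(1-\cos k)\Big)^{-1},$$
*which describes lattice diffusion with unit delay. It is a symmetric causal response. For every $\Gamma\ge1$ it has the gap $(\Gamma,\kappa)$ with $\kappa=\Gamma e^{-\Gamma}$ and $m=1$, and*
$$D=\frac18=\frac{v^2}{8\Gamma}\log\frac{\Gamma}{v\kappa}.$$

*Proof.* Put $z:=se^s$ and $\alpha:=\operatorname{Re}s$. At a zero of the denominator $z=\frac14(\cos k-1)$, and hence $|z|+|z+\frac12|=\frac12\cosh y$. For causality it therefore suffices to show
$$|z|+|z+\tfrac12|\ge\tfrac12\cosh\alpha\qquad\text{for }\alpha>0.$$
If $|s|\ge\frac12$, the left side is at least $2|z|-\frac12\ge e^\alpha-\frac12\ge\frac12\cosh\alpha$. If $|s|<\frac12$, then $|\arg z|\le\frac\pi2+\frac12$, so $\operatorname{Re}z\ge-|z|/2$. The left side is then at least $\frac12(1+|z|)\ge\frac12(1+\alpha)\ge\frac12\cosh\alpha$.

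For real $|k|<\kappa$ and $\alpha\ge-\Gamma$ one has $|\frac14e^{-s}(1-\cos k)|\le\frac18\Gamma^2e^{-\Gamma}<1$. So all zeros in this half-plane lie in $|s|<1$, and by Rouché's theorem there is exactly one. It equals $-k^2/8+O(k^4)$. ∎

**(18) Discussion.** Let $\mathcal C(x)$ be the supremum of $D/(v^2\tau)$ over all symmetric causal responses with $\xi=0$, $m=1$ and $v\tau\kappa=x$. By (10), (11), (16) and (17),
$$\max\Big\{\frac12,\ \frac18\log\frac1x\Big\}\ \le\ \mathcal C(x)\ \le\ \min\Big\{\frac12\Big(1+\frac2{\pi x}\Big)^2,\ 16\Big(1+\log^+\frac1x\Big)\Big\}.$$
So Eq. (1.1) holds for every window of fixed positive width $x$. The best constant tends to $\frac12$ for wide windows and diverges logarithmically for narrow ones. Its exact value at finite $x$ is not determined here, and the constants in sec. 6 are not claimed to be optimal.

The results concern $\tau$ as defined by quasinormal modes, and so they presuppose a gap. Systems in which hydrodynamic fluctuations produce branch points reaching $s=0$ have no gap and are not covered. The stronger variant of Eq. (1.1) with the butterfly velocity, also suggested in [HHM17], follows only where (1) is known to hold with that velocity.

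## List of Notions and Symbols

| Notion or symbol | Where introduced |
|---|---|
| causal response, symmetric, $\mathcal T$, $v$, $\xi$ | sec. 2, (1) |
| gap $(\Gamma,\kappa)$, window $E$, $m$ | (3) |
| $v_*$, $q$ | Eq. (2.1) |
| divisor, fibre, polar divisor | sec. 3.1 |
| $\mathcal D$, $\theta$, $h$, $K$, $\Omega$ | sec. 4.1 |
| $\ell$, $\ell_j$, $u_p$, $\Gamma_c$ | (4), sec. 4.2 |
| $X$, height $\eta$ | (9) |
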